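\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\aTT}{\hat a_{TT}}
\newcommand{\aLL}{\hat a_{LL}}
\newcommand{\sa}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathop{\rm Re}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf SHARP LIMITS ON THE TRANSVERSE SPIN ASYMMETRY\\
IN MULTI-JET PRODUCTION AT RHIC}\\[0.6cm]
ABSTRACT
\end{center}
\begin{quote}
Jet production with two transversely polarized beams measures the
transversity of valence quarks, but its analyzing power $\aTT$ is at most
$1/11$ for two jets. The responsible color suppression has been expected to
persist when more jets are produced. We show that it does not. At tree level
the least upper bound on $\aTT$ for $qq\to qqg$ is exactly $3/13$. It is
reached with a soft jet normal to the scattering plane, where $\aTT=\aLL$.
Four jets exceed this bound. With more gluons $\aTT$ can be brought
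exponentially close to 100\%, so no color bound holds at all multiplicities.
All results are analytic and exact in color.
\end{quote}

\section{Motivation for multi-jet transverse spin physics}

The case for polarized $pp$ collisions at RHIC rests on large partonic spin
asymmetries, which transmit the polarized parton distributions to the
observed cross-sections. Robinett's review of the program \cite{review}
found such asymmetries in many longitudinal processes, but identified an
obstacle in the transverse case. Drell-Yan production requires polarized
antiquarks. Jet production needs only valence quarks, but there the asymmetry
comes from an interference between diagrams whose color structures overlap
poorly. Earlier work on this obstacle can be summarized as follows:
\begin{itemize}
\item For $qq\to qq$ the asymmetry is largest at $90^\circ$, where
$\aTT=1/11$ and $\aLL=5/11$ \cite{hms,artru,ji}. Together with the absence
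of gluon transversity, this underlies the Jaffe-Saito selection rule
$A_{TT}\ll A_{LL}$ \cite{js} and the upper limits on $A_{TT}$ at RHIC
\cite{ssv}.
\item The asymmetry for $qq\to qqg$ was derived in Ref.~\cite{rwr} and
reported to be about a tenth of $\aLL$. The same pattern was anticipated for
four jets \cite{ffr}.
\item NLO corrections and threshold resummation are available for inclusive
hadron production \cite{msv,dvw}, and the NLO asymmetry at RHIC remains very
small. Recent work relies mainly on final-state spin analyzers, which bring
in additional non-perturbative functions (see, e.g., Ref.~\cite{kmpz}).
\end{itemize}

We know of no earlier determination of how large $\aTT$ can be once there are
more than two jets. For tree-level scattering of massless identical quarks we
establish the following:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Everywhere in the phase space of $qq\to qqg$, for $N\ge3$ colors,
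\begin{equation}
\aTT\le\frac{2N}{5N^2-8N+5}\qquad
\left(=\frac3{13}\ \hbox{for }N=3\right).
\label{main}
\end{equation}
\item The bound is sharp. It is reached in the limit of $90^\circ$ scattering
with a soft gluon normal to the plane. For $N=3$ one then has
$\aTT=\aLL=3/13$, and still softer eikonal radiation does not change these
values.
\item There are four-jet configurations with $\aTT>3/13$ and $\aTT>\aLL$.
\item With $m$ additional gluons, the supremum of $\aTT$ is at least
\begin{equation}
1-\frac{72}{(5/2)^m+68}\ \ \hbox{for }qq\to qqg+mg,\qquad
1-\frac{36}{(5/2)^m+34}\ \ \hbox{for }qq\to qq\gamma+mg .
\label{many}
\end{equation}
The supremum over all multiplicities is therefore one.
\end{enumerate}

The idea that soft radiation diagnoses the color flow of a hard process is
well established \cite{emw,eks}, and has been applied to sextet and
antitriplet resonances \cite{han}. Counting emissions to separate color
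representations is due to Frye {\it et al.} \cite{frye}. Here we use both
ideas to control a spin asymmetry.

\section{Partonic asymmetries defined}

Label the incoming quarks $1,2$ and the outgoing quarks $3,4$. Summing over
colors and final helicities, define
\begin{equation}
\Sigma_{h_1h_2}=\sum_f|M_{h_1h_2\to f}|^2,\qquad
\delta=\sum_f M_{+-\to f}\,M^*_{-+\to f}.
\end{equation}
Helicity conservation allows no other interference between initial states.
For transverse spins at azimuths $\phi_{1,2}$ the rate is proportional to
$1+\aTT\cos(\phi_1+\phi_2-\psi)$, where the phase $\psi$ depends on the event
and
\begin{equation}
\aTT=\frac{|\delta|}{\Sigma_{++}+\Sigma_{+-}},\qquad
\aLL=\frac{\Sigma_{++}-\Sigma_{+-}}{\Sigma_{++}+\Sigma_{+-}} .
\end{equation}
A pointwise upper bound on $\aTT$ survives integration over phase space and
summation over the assignments of partons to jets.

We use two standard results.
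\begin{itemize}
\item {\it The five-parton amplitudes} \cite{mp}. Let the gluon be particle
5, and treat all particles as outgoing. The factors
$x_{ij}=\sa{ij}/(\sa{i5}\sa{j5})$ obey $x_{ij}+x_{jk}=x_{ik}$, so they are
differences $x_i-x_j$ of four points in the complex plane. With
${\rm Tr}\,t^at^b=\delta^{ab}$, let $C_{31}=t^a_{31}\delta_{42}$,
$C_{42}=\delta_{31}t^a_{42}$, and similarly $C_{41}$ and $C_{32}$. Define
\begin{equation}
\begin{aligned}
U&=x_{41}C_{41}+x_{32}C_{32}, &\qquad V_t&=U-W/N,\\
W&=x_{31}C_{31}+x_{42}C_{42}, & V_u&=W-U/N .
\end{aligned}
\end{equation}
Let $a,b$ be the negative-helicity fermions and $a',b'$ their partners on the
same lines. For a positive-helicity gluon, each routing of the quark lines
allowed by helicity conservation contributes, up to a common factor,
\begin{equation}
\frac{\sa{ab}^2}{\sa{aa'}\sa{bb'}}\times
\begin{cases}V_t&\hbox{for the lines }(13)(24),\\
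-V_u&\hbox{for the lines }(14)(23).\end{cases}
\label{amp}
\end{equation}
For a negative-helicity gluon the prefactor is $[a'b']^2/([a'a][b'b])$ and
$x\to x^*$. For a photon, $t^a$ is replaced by the unit matrix.
\item {\it The soft-gluon theorem} \cite{bcm}. Describe directions by a
stereographic coordinate $z$. Up to a common factor, adding a soft gluon at
$z$ acts on a tree amplitude as $\sum_i{\bf T}_i/(z_i-z)$, where ${\bf T}_i$
is the color charge of parton $i$. The other gluon helicity has $z\to z^*$.
Gluons with strongly ordered energies are added one at a time. In these
coordinates we may take $x_i=1/(z_i-z_5)$.
\end{itemize}

Normalize the $C$'s to unit length. Then
$\sa{C_{31}|C_{42}}=\sa{C_{41}|C_{32}}=0$, and the other overlaps are $1/N$.
Put $\nu=1/N^2$ and
\begin{equation}
P=|x_{41}|^2+|x_{32}|^2,\quad R=|x_{31}|^2+|x_{42}|^2,\quad
D=|x_{41}+x_{32}|^2=|x_{31}+x_{42}|^2 .
\end{equation}
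Since $\|U\|^2=P$, $\|W\|^2=R$ and $\sa{U|W}=D/N$, we have
\begin{equation}
\begin{aligned}
H_t&\equiv\|V_t\|^2=P+\nu R-2\nu D,\qquad
H_u\equiv\|V_u\|^2=R+\nu P-2\nu D,\\
K&\equiv-\sa{V_t|V_u}=[P+R-(1+\nu)D]/N .
\end{aligned}
\label{HK}
\end{equation}

We use positive invariants $s_{ij}=2p_i\cdot p_j$ and write
\begin{equation}
\begin{gathered}
s=s_{12},\quad s'=s_{34},\quad t=s_{13},\quad t'=s_{24},\quad
u=s_{14},\quad u'=s_{23},\\
X=\sqrt{uu'},\qquad Y=\sqrt{tt'},\qquad \chi_j=\sa{1j}\sa{2j}^* .
\end{gathered}
\end{equation}
The Schouten identity $\sa{13}\sa{24}-\sa{14}\sa{23}=\sa{12}\sa{34}$ fixes the
real part of the interference in $\Sigma_{++}$. Dropping a common factor
$1/(XY)^2$, Eqn.~\ref{amp} gives
\begin{align}
\Sigma_{++}&=(s^2+s'^2)\left[X^2H_t+Y^2H_u+K(X^2+Y^2-ss')\right],
\label{spp}\\
\Sigma_{+-}&=(u^2+u'^2)X^2H_t+(t^2+t'^2)Y^2H_u,\label{spm}\\
\delta&=2K\left(\chi_3^3\chi_4^*+\chi_4^3\chi_3^*\right).\label{del}
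\end{align}
The two terms in $\delta$ come from the two helicity assignments of the final
quarks, and the factor 2 from the gluon helicities. These formulae are a
rederivation of known quantities \cite{berends,rwr}, in a form suited to what
follows.

\section{Spin-dependent multi-jet processes}

\subsection{Three-jet production}

We derive Eqn.~\ref{main} in three steps.

{\it Step 1: $K$ is positive.} Momentum conservation gives
\[
s_{15}+s_{25}=s_{35}+s_{45},\qquad
s_{15}x_1+s_{25}x_2=s_{35}x_3+s_{45}x_4 .
\]
The segments $[x_1,x_2]$ and $[x_3,x_4]$ therefore intersect. The distance
between their midpoints is $\sqrt D/2$, so $\sqrt D\le|x_{12}|+|x_{34}|$.
With $B=|x_{12}|^2+|x_{34}|^2$ this implies $D\le2B$. Expanding the squares
shows that $P+R-D=B$. Hence $NK=B-\nu D>0$.

{\it Step 2: elimination of the energies.} Let $\mu=tu'+t'u$. Because
$|\chi_3|^2=tu'$ and $|\chi_4|^2=t'u$,
\begin{equation}
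|\delta|\le2KXY\mu .
\label{num}
\end{equation}
The energy fractions $\xi_j=2E_j/\sqrt s\le1$ satisfy $t+u'=s\xi_3$,
$t'+u=s\xi_4$ and $s'=s(\xi_3+\xi_4-1)$. It follows that
\[
4\mu\le s^2(\xi_3^2+\xi_4^2)=s^2+s'^2-2s^2(1-\xi_3)(1-\xi_4)\le s^2+s'^2 .
\]
The Schouten identity also gives $\sqrt{ss'}\le X+Y$. The bracket in
Eqn.~\ref{spp} is thus at least $X^2H_t+Y^2H_u-2XYK$, which is non-negative
because $K^2\le H_tH_u$. In Eqn.~\ref{spm} we use the inequality of
arithmetic and geometric means, together with
$(u^2+u'^2)(t^2+t'^2)\ge\mu^2$. The result is
\begin{equation}
\Sigma_{++}+\Sigma_{+-}\ge
\mu\left[4(X^2H_t+Y^2H_u)+2XY\sqrt{H_tH_u}-8XYK\right].
\label{den}
\end{equation}
If particle 5 is a photon, then $H_t=H_u=NK$, and Eqns.~\ref{num} and
\ref{den} give $\aTT\le1/(5N-4)$, the two-jet value. Any gain is therefore
due to the color of the gluon.

{\it Step 3: the color inequality.} Eqn.~\ref{main} follows from
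Eqns.~\ref{num} and \ref{den} if
\begin{equation}
\Phi\equiv4(X^2H_t+Y^2H_u)+2XY\sqrt{H_tH_u}-5(N+1/N)XYK\ge0 .
\label{phi}
\end{equation}
This is homogeneous in $(X,Y)$, so we may rescale to $X=|x_{41}x_{32}|$ and
$Y=|x_{31}x_{42}|$. By the symmetry $3\leftrightarrow4$ we may assume
$X\ge Y$. The triangle inequality applied to the two expressions for $D$
gives
\begin{equation}
2X\le P\le2X+D,\qquad 2Y\le R\le2Y+D,\qquad D\le2\min(P,R).
\end{equation}
Since $\nu\le1/9$, these imply
\[
H_t\ge P-\tfrac32\nu D\ge\tfrac23P\ge\tfrac13D .
\]
From Eqn.~\ref{HK} we have $(N+1/N)K=H_t+H_u-(1-\nu)^2D$. Setting
$\Delta=H_t-H_u=(1-\nu)(P-R)$, we obtain
\begin{equation}
\Phi=4(X-Y)^2H_t+4(X-Y)Y\Delta-XY\big(\sqrt{H_t}-\sqrt{H_u}\big)^2
+5(1-\nu)^2XYD .
\end{equation}

Suppose first that $\Delta\ge0$. Then $0\le P-R\le2(X-Y)+d$, where $d=P-2X$
obeys $d^2\le PD$. Using $(\alpha+\beta)^2\le\frac53\alpha^2+\frac52\beta^2$,
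\[
\big(\sqrt{H_t}-\sqrt{H_u}\big)^2\le\frac{\Delta^2}{H_t}
\le(1-\nu)^2\left[\frac{10(X-Y)^2}{P}+\frac{15}4D\right].
\]
Since $XY\le P^2/4$, this gives
\[
\Phi\ge\left(\tfrac83-\tfrac52\right)P(X-Y)^2+\tfrac54(1-\nu)^2XYD\ge0 .
\]

Suppose next that $\Delta<0$. Then $R-P\le2Y+D-2X\le D$, so that
\[
\big(\sqrt{H_t}-\sqrt{H_u}\big)^2\le|\Delta|\le(1-\nu)D .
\]
Put $\tau=1-Y/X$, which lies in $[0,1]$. Using $H_t\ge D/3$ and
$5(1-\nu)\ge40/9$,
\[
\frac{\Phi}{XY}\ge(1-\nu)D\left[\tfrac43\tau^2-4\tau-1+\tfrac{40}9\right]
\ge\tfrac79(1-\nu)D\ge0 .
\]
This proves Eqn.~\ref{phi}, and with it result (i).

\subsection{A soft jet out of the plane}

Let the quarks scatter through $90^\circ$ and let all gluons be soft. For
$s=1$ we have $t=t'=u=u'=1/2$ and $\chi_4=-\chi_3$. With
$n_\pm=\|V_t\pm V_u\|^2$, Eqns.~\ref{spp}--\ref{del} become
\[
\Sigma_{++}=\tfrac12n_+,\qquad\Sigma_{+-}=\tfrac1{16}(n_++n_-),\qquad
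|\delta|=\tfrac1{16}|n_--n_+| .
\]
Soft gluons do not affect the quark helicities. These expressions therefore
hold for any number of them, if $U$ and $W$ are the color vectors after all
emissions and the norms include the sum over gluon helicities. Thus
\begin{equation}
\aTT=\frac{|\rho-1|}{\rho+9},\qquad \aLL=\frac{7-\rho}{\rho+9},\qquad
\rho=\frac{n_-}{n_+}=\left(\frac{N+1}{N-1}\right)^2
\frac{\|U-W\|^2}{\|U+W\|^2}.
\label{rho}
\end{equation}
For $N=3$, $\rho$ is the ratio of antitriplet to sextet color weights in the
hard scattering. With no gluon, $\rho=2$ and we recover $1/11$ and $5/11$.

Take the beams along the $z$ axis, the hard jets along the $x$ axis, and one
gluon along the unit vector $(e_x,e_y,e_z)$. Then
$|x_{ij}|^2\propto s_{ij}/(s_{i5}s_{j5})$ gives $D/(P+R)=(1-e_y^2)/2$. For
$N=3$ it follows that
\begin{equation}
\aTT=\frac{4+5e_y^2}{44-5e_y^2},\qquad
\aLL=\frac{20-11e_y^2}{44-5e_y^2}.
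\end{equation}
A gluon in the plane leaves the two-jet values unchanged, while at $e_y=\pm1$
both asymmetries equal $3/13$. For any $N$, the normal direction has $D=0$
and $\rho=(N+1)^2/(N-1)^2$, which saturates Eqn.~\ref{main}.

This value is stable against softer radiation. For a gluon along the normal,
$(x_1,x_2,x_3,x_4)=(1,-1,i,-i)$ up to a common factor. The two gluon
helicities then give
\begin{equation}
U_\pm=(1\pm i)(C_{32}-C_{41}),\qquad W_\pm=(1\mp i)(C_{42}-C_{31}).
\end{equation}
In the eikonal approximation, all real and virtual radiation softer than
gluon 5, subject to any cuts or vetoes, inserts into the color norm an
operator $O$ that does not depend on the five helicities. Because
$(1+i)^2+(1-i)^2=0$,
\begin{equation}
\sum_{h=\pm}\sa{W_h|O|U_h}=0\qquad\hbox{for every }O .
\end{equation}
Hence $\|U-W\|=\|U+W\|$ continues to hold, and $\rho$ does not change. This
completes result (ii). The argument does not cover corrections at scales
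between the hard scattering and the third jet.

\subsection{Four-jet production}

By Eqn.~\ref{rho}, both inequalities in result (iii) hold for $N=3$ if
$\Re\sa{U|W}<0$. One gluon cannot achieve this, since $D\ge0$. Two gluons
can.

Add a softer gluon 6, and write $y_i=1/(z_i-z_6)$ and
$y_\Sigma=y_3+y_4-y_1-y_2$. The soft-gluon theorem maps
\[
C_{31}\to y_{35}(t^bt^a)_{31}\delta_{42}+y_{51}(t^at^b)_{31}\delta_{42}
+y_{42}\,t^a_{31}t^b_{42},
\]
and similarly for the other $C$'s. We contract colors with $t^at^a=N-1/N$ and
$t^at^bt^a=-t^b/N$. Up to a common factor, the overlaps after the emission
are
\begin{align}
\sa{C_{31}|O|C_{31}}&=N^2(|y_{35}|^2+|y_{51}|^2)+(N^2-1)|y_{42}|^2-|y_{31}|^2,
\nonumber\\
\sa{C_{42}|O|C_{31}}&=2\Re(y_{31}y_{42}^*),\\
\sa{C_{41}|O|C_{31}}&=N(|y_{51}|^2+|y_\Sigma-y_{51}|^2)-|y_\Sigma|^2/N .
\nonumber
\end{align}
The others that we need follow by interchanging $1\leftrightarrow2$ and
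$3\leftrightarrow4$ together. After the helicity sums, all overlaps are real
and only the real parts of the products $xx^*$ contribute.

Put the quarks at $z=(1,-1,i,-i)$ and the gluons at $z_5=1/3$ and $z_6=-1/3$.
The gluons are then at $90^\circ$ in azimuth from the hard jets, with
rapidities $\pm\ln2$. After rescaling by $20/3$,
\[
(x_1,\dots,x_4)=(10,-5,-2-6i,-2+6i),\qquad
(y_1,\dots,y_5)=(5,-10,2-6i,2+6i,10).
\]
Here $\Re(x_{31}x_{32}^*)=\Re(x_{42}x_{41}^*)=0$, so two of the four terms in
$\sa{U|W}$ drop out. Reflection symmetry gives $\|U\|=\|W\|$. For $N=3$,
\begin{align*}
\Re\sa{U|W}&=108\cdot96-27\cdot1536=-648\cdot48,\\
\|W\|^2&=180\cdot2520+45\cdot4680+4\cdot72^2=648\cdot1057 .
\end{align*}
Thus $\rho=4420/1009$, and
\begin{equation}
\aTT=\frac{3411}{13501}\approx0.253>\frac3{13},\qquad
\aLL=\frac{2643}{13501}\approx0.196 .
\end{equation}
By continuity the inequalities persist at small non-zero gluon energies,
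which proves result (iii). The jets need not be identified, since a soft
quark in place of a gluon is suppressed by a power of its energy.

\subsection{Many jets and direct $\gamma$ production}

The obstacle to a large $\aTT$ is the rate $\Sigma_{++}$, which dominates the
denominator. The Pauli principle can remove it. Two identical quarks with
equal momenta and equal helicities must form a color antitriplet, so
$\Sigma_{++}$ vanishes if the pair is a sextet.

Set $N=3$ and let the two final quarks have $p_3=p_4$. They emerge at an
angle $\theta$ to beam 1 and recoil against a hard gluon or photon. No
propagator carries the momentum $p_3+p_4$, so the amplitudes are regular at
this point. Now $x_3=x_4$, so $U$ and $W$ differ only by the exchange of the
two final colors. We can therefore write
\begin{equation}
V_{t,u}=V_6\pm V_{\bar3},\qquad V_6=\tfrac13(U+W),\qquad
V_{\bar3}=\tfrac23(U-W),
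\end{equation}
where the subscript is the color of the final pair. These two vectors are
orthogonal. With $r=\|V_6\|^2/\|V_{\bar3}\|^2$ we have
$H_t=H_u\propto1+r$ and $K\propto1-r$. For $s=1$ the invariants are
\[
s'=0,\qquad t=u=\tfrac14(1-\cos\theta),\qquad t'=u'=\tfrac14(1+\cos\theta),
\]
and $\chi_3=\chi_4$. Eqns.~\ref{spp}--\ref{del} then give
\begin{equation}
\aTT=\frac{|r-1|\sin^2\theta}{16+(1+r)(1+\cos^2\theta)},\qquad
\aLL=\frac{16-(1+r)(1+\cos^2\theta)}{16+(1+r)(1+\cos^2\theta)} .
\label{diq}
\end{equation}

For a recoiling gluon at $\theta=90^\circ$, Step 1 shows that $x_3$ is the
midpoint of $[x_1,x_2]$. Then $D=0$ and $r=r_0=1/4$. For a photon,
$U\pm W\propto\delta_{41}\delta_{32}\pm\delta_{31}\delta_{42}$ and $r_0=1/2$
at every angle. The photon amplitudes share the factor $x_3+x_4-x_1-x_2$,
which has a radiation zero \cite{bb} at $90^\circ$. It cancels in the
asymmetries, and we approach that angle as a limit.

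It remains to make $r$ large. Place the pair at $z=0$, and add gluons
$g_1,\dots,g_m$ with strongly decreasing energies at
$z=\epsilon^m,\epsilon^{m-1},\dots,\epsilon$. We take the soft limits first
and then let $\epsilon\to0$. Up to a common factor and corrections of
relative order $\epsilon$, the emission of $g_j$ is the operator
\[
{\cal E}_j={\bf Q}_{j-1},\qquad
{\bf Q}_j={\bf T}_3+{\bf T}_4+{\bf T}_{g_1}+\dots+{\bf T}_{g_j},
\]
whose adjoint index is the color of $g_j$. Clearly
${\cal E}_j^\dagger{\cal E}_j={\bf Q}_{j-1}^2$. The emission conserves the
total color of the cluster, so
${\bf Q}_j^2{\cal E}_j={\cal E}_j{\bf Q}_{j-1}^2$. By induction,
\begin{equation}
{\cal E}_1^\dagger\cdots{\cal E}_m^\dagger\,{\cal E}_m\cdots{\cal E}_1
=\left[({\bf T}_3+{\bf T}_4)^2\right]^m .
\end{equation}
The sextet and antitriplet Casimirs are in the ratio $10/3:4/3$. The two
components therefore stay orthogonal, and Eqn.~\ref{diq} holds with
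\begin{equation}
r=r_0\,(5/2)^m .
\end{equation}
At $90^\circ$ and for $r>1$ this gives $\aTT=1-18/(r+17)$, which is
Eqn.~\ref{many}. For $r\le1$ the expressions in Eqn.~\ref{many} are not
positive and there is nothing to prove. Each limit taken above is a limit of
physical configurations, so result (iv) follows.

The asymmetry exceeds $1/2$ at $m=5$ with a recoiling gluon, and at $m=4$
with a photon. As $m\to\infty$,
\begin{equation}
\aTT\to\frac{\sin^2\theta}{1+\cos^2\theta},\qquad\aLL\to-1 .
\end{equation}
These are the analyzing powers of the Drell-Yan process, obtained here
without antiquarks.

With a recoiling gluon, the two collinear partons must be identified as
quarks. Otherwise the singular configuration with a collinear quark and gluon
would dominate. With a recoiling photon no identification is needed for the
$qq$ initial state. Keep the opening angle of the pair small but non-zero,
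and take the soft limits first. Every other assignment of partons to jets
then contains a soft quark and drops out.

\subsection{Measuring transversity in $pp$ collisions}

The three-jet gain survives in the observable asymmetry when quark-quark
scattering is important. Consider $90^\circ$ scattering at fixed momentum
fractions, and neglect antiquarks. For a soft jet along the normal, the
eikonal factor of any $2\to2$ process is proportional to
\begin{equation}
{\cal R}=-\sum_{i<j}{\bf T}_i\cdot{\bf T}_j
-{\bf T}_1\cdot{\bf T}_2-{\bf T}_3\cdot{\bf T}_4
=\sum_{i=1}^4C_i-C_s .
\end{equation}
Here $C_i$ are the parton Casimirs and $C_s$ is the Casimir in the $s$
channel.

For two quarks, ${\cal R}=2$ in the sextet and ${\cal R}=4$ in the
antitriplet. At Born level $\delta$ is the difference of antitriplet and
sextet terms in the ratio $2:1$, so the soft jet multiplies it by
$2\cdot4-2=6$. If $f_c$ is the fraction of the unpolarized two-jet rate in
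channel $c$, then at leading order
\begin{equation}
\frac{A_{TT}^{\rm 3\,jet}}{A_{TT}^{\rm 2\,jet}}
=\frac{6}{\sum_cf_c\,\sa{{\cal R}}_c},
\end{equation}
independently of the transversity distributions.

The averages follow from the $s$-channel weights of the Born color tensors.
The quark-quark weights follow from the previous formulae. For $qg$ the
tensor is $t^bt^a-2t^at^b$, with eigenvalues in the ratio $5:3:-3$. For $gg$
it is the symmetric part of ${\bf T}_1\cdot{\bf T}_2$, with eigenvalues
$-3,-3/2,1$. Weighting each squared eigenvalue by the dimension of its
representation gives
\begin{center}
\begin{tabular}{llccc}
\hline
channel & representations & weights & $\sa{{\cal R}}$ & $6/\sa{{\cal R}}$\\
\hline
$qq$ & $6,\ \bar3$ & $9:2$ & $26/11$ & $2.54$\\
$qq'$ & $6,\ \bar3$ & $1:2$ & $10/3$ & $1.80$\\
$qg$ & $3,\ \bar6,\ 15$ & $25:18:45$ & $161/33$ & $1.23$\\
$gg$ & $1,\ 8,\ 27$ & $1:2:3$ & $7$ & $0.86$\\
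\hline
\end{tabular}
\end{center}
Where valence scattering dominates, $A_{TT}$ thus increases by a factor
between $1.8$ and $2.5$.

\section{Summary}

The color suppression of the transverse spin asymmetry in quark-quark
scattering depends on the final state selected. The largest tree-level
analyzing power is $1/11$ for two jets and $3/13$ for three. It exceeds
$3/13$ for four jets, and approaches one as the multiplicity grows. The
three-jet optimum requires only a soft jet normal to the scattering plane,
and is unaffected by softer eikonal radiation.

These results concern analyzing power and not statistical reach. Each extra
jet costs a power of $\alpha_s$. The configurations with $\aTT$ near one are
rare, and in $pp$ collisions they are further diluted by gluon-initiated
backgrounds with collinear singularities. The inclusive selection rule of
Ref.~\cite{js} is therefore not affected. We have not determined the exact
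four-jet supremum, nor whether $\aTT$ can approach one with unidentified jets
and no photon.

\end{document}
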